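\documentclass[11pt]{amsproc}

\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The error term in the distribution of $\sigma(n)/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $h(n):=\sigma(n)/n$, where $\sigma$ is the sum-of-divisors function, and for $t>1$ let
\begin{equation*}
A(t,x):=\left|\{n\le x: h(n)\ge t\}\right|, \qquad A(t):=\lim_{x\to\infty}\frac{A(t,x)}{x}.
\end{equation*}
Davenport \cite{Dav} proved that $A(t)$ exists and depends continuously on $t$. We study the size of
\begin{equation*}
E(t,x):=A(t,x)-A(t)\,x
\end{equation*}
for fixed $t$. The case $t=2$ is the problem of counting the abundant numbers.

The estimates of Fa\u{\i}nle\u{\i}b and Elliott, which are uniform in $t$, save a factor $(\log x)^{1-o(1)}$ over the trivial bound; see \cite[Ch.~5]{Ell}, and \cite{TV} for general additive functions. Kobayashi and Pollack \cite{KP}, who also consider other values of $t$, showed that
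\begin{equation}\label{old}
|E(2,x)| < x\exp\{-(\log x)^{1/3}\} \qquad (x\ge x_0).
\end{equation}
We improve \eqref{old}, and we show that the correct scale for this problem is given by the powers of
\begin{equation*}
L=L(x):=\exp\left\{\sqrt{\log x\,\log\log x}\right\}.
\end{equation*}

\begin{theorem}\label{thm1}
For $t=2$, and more generally for each algebraic $t>1$, we have
\begin{equation*}
|E(t,x)|\le x\,L^{-1+o(1)} \qquad (x\to\infty).
\end{equation*}
\end{theorem}

For arbitrary $t>1$ put
\begin{equation*}
\begin{split}
\lambda(t)&:=\sup\left\{c\ge 0: E(t,x)\ll x\,L^{-c}\right\},\\
\kappa(t)&:=\sup\left\{k\ge 0: 0<t-h(n)<n^{-k} \mbox{ for infinitely many } n\right\}.
\end{split}
\end{equation*}
We have $\kappa(t)\le 1$ for rational $t$, and $\kappa(t)\le 2$ for algebraic $t$ by Roth's theorem. Theorem \ref{thm1} is therefore contained in the next result. It identifies all $t$ for which the bound of Theorem \ref{thm1} fails, and gives the exact exponent for each of them.

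\begin{theorem}\label{thm2}
Let $t>1$. If $\kappa(t)\le 2$, then $\lambda(t)\ge 1$. If $2<\kappa(t)\le\infty$, then
\begin{equation*}
\lambda(t)=\sqrt{2/\kappa(t)}.
\end{equation*}
\end{theorem}

For example, fix $k>2$, let $n_1=2$, and let $n_{j+1}/n_j$ be the least prime exceeding $n_j^k$. Then $t=\lim h(n_j)$ satisfies $t-h(n_j)\asymp n_j^{-k}$, and $t$ is not a Liouville number because $n_{j+1}\ll n_j^{k+1}$. Hence $0<\lambda(t)\le\sqrt{2/k}$. So there are non-Liouville numbers $t$ for which no power of $x$ can be saved.

On average over $t$ the exponent is $\sqrt 2$.

\begin{theorem}\label{thm3}
We have $\lambda(t)\ge\sqrt2$ for almost all $t>1$. The estimate
\begin{equation*}
\int_1^\infty |E(t,x)|\,dt\ll x\,L^{-c}
\end{equation*}
holds for every $c<\sqrt2$ and fails for every $c>\sqrt2$.
\end{theorem}

The constants $1$ and $\sqrt2$ also occur in the work of Avidon \cite{Avi}. Sharpening a theorem of Erd\H{o}s \cite{Erd}, he showed that the number of primitive abundant numbers up to $x$ lies between $xL^{-\sqrt2-o(1)}$ and $xL^{-1+o(1)}$. We prove no upper bound for $\lambda(t)$ when $\kappa(t)\le2$. In particular, the exact value of $\lambda(2)$ remains open.

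In Section \ref{secdec} we sort the integers with $h(n)\ge t$ by the prime power at which the threshold is reached. This is a variant of Kobayashi's partition of the abundant numbers \cite{Kob}. Section \ref{secmass} counts integers that narrowly miss the threshold. It rests on the idea, found in \cite{Erd,Avi}, that the spacing of the fractions $h(b)$ almost determines a small factor $b$ from its cofactor. For the lower bounds we evaluate a Mellin transform at a point where the largest sifting primes change sign, as in the oscillation theorems for the sieve in \cite{FGHM,GS}. The main work is to show that the other integers cannot cancel this oscillation.

Besides the prime number theorem we use the following theorem of Wirsing \cite{Wir}: there is an absolute constant $C$ such that
\begin{equation}\label{wirsing}
\left|\{n\le X: h(n)=r\}\right|\le \exp\left\{C\log X/\log\log X\right\} \qquad (X\ge3,\ r\in\mathbb Q).
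\end{equation}
The letter $p$ denotes a prime and $q$ a prime power. We write $\omega(n)$ for the number of primes dividing $n$. The $w$-smooth part of $n$ is its largest divisor composed of primes $p\le w$.

\section{The decomposition of $E(t,x)$}\label{secdec}

Let
\begin{equation*}
Z(s,y):=\prod_{p\le y}(1-p^{-s})^{-1}, \qquad \beta_y:=1-\frac{\log\log y}{\log y} \quad (y\ge3),
\end{equation*}
so that $y^{1-\beta_y}=\log y$.

\begin{lemma}\label{Z}
Let $s=1-\xi/\log y$, where $\xi=\log\log y+O(1)$ is complex. As $y\to\infty$,
\begin{equation*}
\log Z(s,y)=(1+o(1))\,e^\xi/\xi .
\end{equation*}
In particular, $Z(\beta_y,y)=y^{o(1)}$.
\end{lemma}

\begin{proof}
We have $\log Z(s,y)=\sum_{p\le y}p^{-s}+O(1)$. The primes $p\le\sqrt y$ contribute $O(\sqrt{\log y}\,\log\log y)$. By the prime number theorem the others contribute
\begin{equation*}
\int_{\sqrt y}^y\frac{dv}{v^s\log v}+O(1)=\int_{1/2}^1 e^{\xi a}\,\frac{da}{a}+O(1),
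\end{equation*}
and an integration by parts completes the proof.
\end{proof}

For a Dirichlet series $F(s)=\sum g(d)d^{-s}$ put $\|F\|_\beta:=\sum|g(d)|d^{-\beta}$. If $\|F\|_1<\infty$, let
\begin{equation*}
\Delta(F,x):=\sum_{n\le x}\sum_{d|n}g(d)-xF(1)=-\sum_d g(d)\left\{\frac xd\right\}.
\end{equation*}
Since $\{v\}\le v^\beta$ for $v>0$ and $0\le\beta\le1$, we have
\begin{equation}\label{rankin}
|\Delta(F,x)|\le x^\beta\|F\|_\beta \qquad (x>0,\ 0\le\beta\le1).
\end{equation}
When $\sum_{d|n}g(d)$ is the indicator function of a set, we call $F$ the series of that set. The set determines $F$, and $\Delta(F,x)$ is the error term in its counting function.

Let $M_y$ be the least common multiple of the integers up to $y$, and let $n_y:=\gcd(n,M_y)$. For $m\mid M_y$, the series of $\{n:n_y=m\}$ is
\begin{equation*}
F_{m,y}(s):=m^{-s}\prod_{p\mid M_y/m}(1-p^{-s}).
\end{equation*}
By \eqref{rankin},
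\begin{equation}\label{single}
|\Delta(F_{m,y'},x)|\le (x/m)^{\beta_y}Z(\beta_y,y) \qquad (y'\le y).
\end{equation}
For $q=p^\nu$ define
\begin{equation*}
\mathcal M_q:=\{m: q\mid m,\ m\mid M_q,\ h(m/p)<t\le h(m)\}.
\end{equation*}
These sets are disjoint, since $q$ is the largest prime power dividing each $m\in\mathcal M_q$. Put
\begin{equation*}
E_q:=\sum_{m\in\mathcal M_q}\Delta(F_{m,q},x), \qquad
S(t,y):=\sum_{y/2<q\le y}\ \sum_{m\in\mathcal M_q}m^{-\beta_y}.
\end{equation*}
Then \eqref{single} and Lemma \ref{Z} give
\begin{equation}\label{block}
\sum_{y/2<q\le y}|E_q|\le x^{\beta_y}\,y^{o(1)}\,S(t,y),
\end{equation}
where the factor $y^{o(1)}$ depends only on $y$.

\begin{lemma}\label{dec}
\begin{enumerate}
\item[(i)] We have $E(t,x)=\sum_q E_q$.
\item[(ii)] For fixed $\theta>0$ we have
\begin{equation*}
\sum_{y=4,8,16,\ldots}x^{\beta_y}\,y^{-\theta}\le x\,L^{-\sqrt{2\theta}+o(1)}.
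\end{equation*}
\item[(iii)] If $\theta\ge 0$ and $S(t,y)\le y^{-\theta+o(1)}$ as $y\to\infty$ through powers of $2$, then $\lambda(t)\ge\sqrt{2\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $y$ grows, $h(n_y)$ increases from $1$ to $h(n)$. It changes only at the prime powers $q$ dividing $n$, and there by a factor of at most $1+1/q$. It reaches $t$ at $y=q$ exactly when $n_q\in\mathcal M_q$. Thus $\sum_{q\le y}E_q$ is the error term of the set $\{n:h(n_y)\ge t\}$, which has $A(t,x)$ elements up to $x$ once $y\ge x$.

We have $\log(h(n)/h(n_y))\le\sum_{q|n,\,q>y}1/q$. Averaging over $n$ gives
\begin{equation}\label{markov}
\left|\{n\le X:\log(h(n)/h(n_y))>1/z\}\right|\ll Xz/y \qquad (X,y,z\ge1).
\end{equation}
So the density of the above set lies between $A(te^{1/z})-O(z/y)$ and $A(t)$. With $z=\sqrt y$, the continuity of $A$ shows that this density tends to $A(t)$.

(ii) With $v=\log y$, the general term is $x\exp\{-\log x\,(\log v)/v-\theta v\}$. The terms with $v>\log x$ add up to $O(x^{1-\theta})$, and $O(\log x)$ terms remain. If $v\le\sqrt{\log x}/\log\log x$, then $\log x\,(\log v)/v\gg\sqrt{\log x}\,\log\log x$, which is more than we need. For larger $v$,
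\begin{equation*}
\frac{\log x\,\log v}{v}+\theta v\ge2\sqrt{\theta\log x\,\log v}\ge(\sqrt{2\theta}-o(1))\log L .
\end{equation*}

(iii) This is trivial for $\theta=0$. Otherwise combine (i), \eqref{block} and $E_2\ll1$, and apply (ii) with any positive number less than $\theta$.
\end{proof}

\section{Integers with $h(m)$ just below $t$}\label{secmass}

Fix $t>1$ and let $y$ be large. Put
\begin{equation*}
\theta:=\frac{1}{\max(2,\kappa(t))}, \qquad \delta(m):=\log\frac{t}{h(m)}, \qquad \Lambda:=(\log y)^3 .
\end{equation*}
For $1\le z\le y$ let
\begin{equation*}
\mathcal T(z):=\{m: m\mid M_y,\ 0<\delta(m)\le\Lambda/z\}.
\end{equation*}
The \emph{weight} of a set of divisors of $M_y$ is the sum of $m^{-\beta_y}$ over its elements, and $T(z)$ denotes the weight of $\mathcal T(z)$. The weight of all divisors is at most $Z(\beta_y,y)=y^{o(1)}$. The divisors with $\omega(m)>2\log y$ have weight at most
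\begin{equation}\label{omega}
y^{-2}\sum_{m|M_y}e^{\omega(m)}m^{-\beta_y}\le y^{-2}Z(\beta_y,y)^3=y^{-2+o(1)}.
\end{equation}
Suppose $m\in\mathcal T(z)$, $\omega(m)\le2\log y$ and $1\le w\le z/2$. Since $\log h(p^\nu)<2/p$, the $w$-smooth part $a$ of $m$ satisfies
\begin{equation}\label{head}
0<\delta(a)\le\frac{\Lambda}{z}+\frac{4\log y}{w}\le\frac{\Lambda}{w}.
\end{equation}

\begin{lemma}\label{rec}
Let $z\le y$, $1\le w\le z/2$ and $B>0$. The elements of $\mathcal T(z)$ whose $w$-smooth part is at least $B$ have weight at most
\begin{equation*}
y^{o(1)}\left(\frac1B+\max_{1\le v\le w}T(v)\sqrt{v/z}\right),
\end{equation*}
uniformly in $z$, $w$ and $B$.
\end{lemma}

\begin{proof}
Since $T(1)\ge1$, \eqref{omega} allows us to assume $\omega(m)\le2\log y$.

Distinct values $h(b)$ with $b\le X$ differ by at least $X^{-2}$, and $h(b)\ll\log y$ for $b\mid M_y$. Hence \eqref{wirsing} shows that, for $X\le y^2$ and any interval $I$ of length $\Lambda/z$,
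\begin{equation}\label{spacing}
\left|\{b\le X: b\mid M_y,\ \log h(b)\in I\}\right|\le y^{o(1)}(1+X^2/z).
\end{equation}
Note also that $b^{-\beta_y}\le(\log y)^2/b$ for $b\le y^2$.

Write $m=ak$, where $a\ge B$ is the $w$-smooth part. Suppose first that $a\le\sqrt z$. For each $k$ there are at most $y^{o(1)}$ possible $a$, by \eqref{spacing}. Summing over $k$, we see that these $m$ have weight at most $y^{o(1)}/B$.

If $a>\sqrt z$, we collect the prime powers that exactly divide $a$, starting with the largest prime, until their product exceeds $\sqrt z$. This gives
\begin{equation*}
a=a_1\,p^\nu\,b, \qquad b\le\sqrt z<p^\nu b\le y^{3/2},
\end{equation*}
where the primes dividing $a_1$ are less than $p$ and those dividing $b$ exceed $p$. Choose powers of two $v\ge1$ and $X$ with $v<p\le2v$ and $X/2<p^\nu b\le X$. There are $O(\log^2y)$ pairs $(v,X)$. As $v\le w$ and all primes dividing $m/a_1$ exceed $v$, the computation \eqref{head} shows that $a_1\in\mathcal T(v)$.

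Fix $v$, $X$, $a_1$ and $k$. By \eqref{spacing} there are at most $y^{o(1)}X^2/z$ possible values of $p^\nu b$. There are also at most $y^{o(1)}v$ of them, as we see by choosing $p^\nu$ first and then applying \eqref{spacing} to $b$. The geometric mean of these bounds is $y^{o(1)}X\sqrt{v/z}$, so the possible $p^\nu b$ have weight at most $y^{o(1)}\sqrt{v/z}$. It remains to sum over $a_1$, $k$, $v$ and $X$.
\end{proof}

\begin{lemma}\label{mass}
We have $T(z)\le z^{-\theta}y^{o(1)}$, uniformly for $1\le z\le y$.
\end{lemma}

\begin{proof}
We may assume $\theta>0$. Fix $0<\rho<\theta$ and $0<\varepsilon<1$, and let $K=\sup_{1\le z\le y}z^\rho T(z)$. Since $1/\rho>\kappa(t)$, we have $\delta(a)\gg a^{-1/\rho}$ whenever $\delta(a)>0$.

If $z\le y^\varepsilon$, then $z^\rho T(z)\le y^\varepsilon$ for large $y$. Otherwise put $w=zy^{-\varepsilon}$. Apart from the integers counted in \eqref{omega}, each $m\in\mathcal T(z)$ has $w$-smooth part $a\gg(w/\Lambda)^\rho$, by \eqref{head}. Since $\rho<1/2$, Lemma \ref{rec} gives
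\begin{equation*}
z^\rho T(z)\le y^{o(1)}\left(y^{\rho\varepsilon}+K\,y^{-\varepsilon(1/2-\rho)}\right)\le y^\varepsilon+K/2 .
\end{equation*}
Thus $K\le2y^\varepsilon$ for large $y$. Now let $\varepsilon\to0$ and $\rho\to\theta$.
\end{proof}

\section{The oscillation of $\Delta(F,x)$}

For a large real number $Q$ let
\begin{equation*}
N:=\log\log Q, \quad U:=\frac{\log Q}{N}, \quad \alpha(u):=1-\frac{\log(u\log Q)}{\log Q}, \quad H(u):=Q^{-u}\left(\frac eu\right)^{uU}.
\end{equation*}
From now on $x$ and $u$ are related by $x=Q^{uU}$. Then
\begin{equation}\label{power}
x^{\alpha(u')}=x\,Q^{-u}(u')^{-uU} \qquad (u'>0).
\end{equation}
When $u$ stays in a compact subset of $(0,\infty)$,
\begin{equation}\label{LQ}
H(u)=Q^{-u+o(1)}, \qquad L(x)=Q^{\sqrt{2u}+o(1)}.
\end{equation}

\begin{lemma}\label{osc}
Fix $C>0$, $0<u_0<u_1$ and $0<\eta<\min(u_0,u_1-u_0)$, and let $Q$ be sufficiently large. Let $F(s)=R(s)/Z(s,Q)$, where $R$ is a Dirichlet series with $R(1)>0$ and
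\begin{equation*}
\|R\|_{\alpha(u_1)}\le R(1)(\log Q)^C .
\end{equation*}
Then there is a $u$ with $|u-u_0|\le\eta$ such that
\begin{equation*}
|\Delta(F,x)|\ge R(1)\,x\,H(u)\,e^{-\eta U}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $R(1)=1$. In the half-plane $\Re(s)\ge\alpha(u_0)$ the function $R$ is analytic and $\log|R|\le CN$. Seen from $s=1$, the boundary segment
\begin{equation*}
s=\alpha(u_0)+i\tau/\log Q, \qquad |\tau-\pi|\le1/N,
\end{equation*}
has harmonic measure $\gg N^{-2}$. By the two-constants theorem it contains a point $s$ with $\log|R(s)|\ge-O(N^3)$. At this point Lemma \ref{Z} gives $\log Z(s,Q)=(-u_0+o(1))U$. Moreover $|\zeta(s)/s|\ge1$, since $s$ is close to $1$.

For $0<\Re(s)<1$ we have $\int_0^\infty\{v\}v^{-s-1}dv=-\zeta(s)/s$. Hence
\begin{equation*}
\int_0^\infty\Delta(F,x)\,x^{-s-1}dx=\frac{\zeta(s)F(s)}{s},
\end{equation*}
by absolute convergence. Substituting $x=Q^{uU}$ and using \eqref{power}, we obtain
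\begin{equation}\label{big}
\int_{-\infty}^\infty\frac{|\Delta(F,x)|}{x}\,Q^u\,u_0^{uU}\,du\ge e^{(u_0-o(1))U}.
\end{equation}

Let $\psi(u)=u-u\log(u/u_0)$, so that $\psi(u)<\psi(u_0)=u_0$ for positive $u\ne u_0$. Let $u_\pm=u_0\pm\eta$. By \eqref{rankin} with $\beta=\alpha(u_\pm)$ and Lemma \ref{Z}, the integrand in \eqref{big} is at most
\begin{equation*}
(u_0/u_\pm)^{uU}\,e^{(u_\pm+o(1))U},
\end{equation*}
uniformly for real $u$. The ranges $u>u_+$ and $u<u_-$ therefore contribute at most $e^{(\psi(u_\pm)+o(1))U}$. If the lemma were false, the integrand would be at most $e^{(\psi(u)-\eta)U}\le e^{(u_0-\eta)U}$ on $[u_-,u_+]$. Together these bounds contradict \eqref{big}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

A given $m$ belongs to $\mathcal M_q$ only for $t$ in an interval of length at most $h(m)/q$. Hence
\begin{equation*}
\int_1^\infty S(t,y)\,dt\ll\frac{\log y}{y}\,Z(\beta_y,y)=y^{-1+o(1)}.
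\end{equation*}
Also $\int_1^\infty|E_2|\,dt\ll1$. The estimate for $c<\sqrt2$ follows by integrating \eqref{block} and using Lemma \ref{dec} (i) and (ii). By the Borel--Cantelli lemma, almost every $t$ satisfies $S(t,y)\le y^{-1+o(1)}$ along the powers of $2$. For these $t$, Lemma \ref{dec} (iii) gives $\lambda(t)\ge\sqrt2$.

For the lower bound we use a large negative moment, as Tenenbaum and Toulmonde \cite{TT} do for the limit law of $n/\varphi(n)$ near $1$. Let $f(n)=h(n)^{-Q}$ and $F(s)=\zeta(s)^{-1}\sum f(n)n^{-s}$. Then $F(s)=R(s)/Z(s,Q)$ with
\begin{equation*}
R(s)=\prod_{p\le Q}\left(1+\sum_{\nu\ge1}\frac{f(p^\nu)}{p^{\nu s}}\right)
\prod_{p>Q}\left(1-\sum_{\nu\ge1}\frac{f(p^{\nu-1})-f(p^\nu)}{p^{\nu s}}\right).
\end{equation*}
In the first product $0<f(p^\nu)\le p/Q$. In the second, the numerators are positive and their sum is $1-(1-1/p)^Q\le Q/p$. Thus $R(1)\gg1$, and with $\beta=\alpha(2)$,
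\begin{equation*}
\log\|R\|_\beta\ll\frac1Q\sum_{p\le Q}p^{1-\beta}+Q\sum_{p>Q}p^{-1-\beta}\ll\frac{Q^{1-\beta}}{\log Q}\ll1 .
\end{equation*}
Lemma \ref{osc} with $u_0=1$, $u_1=2$ yields a $u$ with $|u-1|\le\eta$ and $|\Delta(F,x)|\ge xQ^{-u-o(1)}$.

Since $f(n)=1-Q\int_1^{h(n)}t^{-Q-1}dt$ and $F(1)$ is the mean value of $f$,
\begin{equation*}
\Delta(F,x)=-\{x\}-Q\int_1^\infty E(t,x)\,t^{-Q-1}dt .
\end{equation*}
By \eqref{LQ} it follows that
\begin{equation*}
\int_1^\infty|E(t,x)|\,dt\ge x\,Q^{-1-u-o(1)}=x\,L^{-(1+u)/\sqrt{2u}-o(1)}.
\end{equation*}
Letting $Q\to\infty$ and then $\eta\to0$ completes the proof.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

If $m\in\mathcal M_q$ and $y/2<q=p^\nu\le y$, then $0<\delta(m/p)\le1/q$, so $m/p\in\mathcal T(y)$. By Lemma \ref{mass},
\begin{equation}\label{ST}
S(t,y)\le T(y)\sum_{p\le y}p^{-\beta_y}\le y^{-\theta+o(1)}.
\end{equation}
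Lemma \ref{dec} (iii) now gives $\lambda(t)\ge\sqrt{2\theta}$, which proves Theorem \ref{thm1}. For Theorem \ref{thm2} it remains to show that $\lambda(t)\le\sqrt{2\theta}$ when $0\le\theta<1/2$.

In this case there is a sequence of integers $m_0$ and of real numbers $Q\to\infty$ with
\begin{equation*}
t=h(m_0)(1+1/Q), \qquad m_0=Q^{\theta+o(1)}.
\end{equation*}
We work along this sequence. Put $\gamma=(1-2\theta)/4$, $\varepsilon=\gamma^2/2$, and
\begin{equation*}
B=Q^{\theta+\gamma}, \quad w=Q^{1-\gamma}, \quad Y_1=Q^{1-\varepsilon}, \quad Y_2=Q^{1+\varepsilon}.
\end{equation*}
Then $B^2=wQ^{-\gamma}$, $2w<Y_1$ and $2Y_2<w^2$. Let
\begin{equation*}
\mathcal A:=\{a<B: h(a)=h(m_0)\}, \qquad D:=\sum_{a\in\mathcal A}\frac1a\ge\frac1{m_0}=Q^{-\theta-o(1)}.
\end{equation*}
Call an integer \emph{special} if its $w$-smooth part lies in $\mathcal A$. Since $B^2<w$, we have $ap\mid M_w$ for all $a\in\mathcal A$ and $p\le w$. So for $y\ge w$, an integer $n$ is special if and only if $n_y$ is.

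For $w\le y\le Y_2$ let $G_y$ be the series of the set of special $n$ with $h(n_y)<t$. If $y\le Q$, this set is $\{n:n_y\in\mathcal A\}$, because one prime factor in $(w,y]$ would already give $h(n_y)\ge t$. For $y'\le y$ we have
\begin{equation}\label{Gdiff}
G_{y'}-G_y=\sum_{y'<q\le y}\ \sum_{\substack{m\in\mathcal M_q\\ m\ \mathrm{special}}}F_{m,q}.
\end{equation}
For $y\ge Q$ put
\begin{equation*}
R_y(s):=Z(s,Q)\,G_y(s), \qquad V(\beta,y):=Z(\beta,y)/Z(\beta,Q).
\end{equation*}
In particular, $R_Q(s)=\sum_{a\in\mathcal A}a^{-s}$.

\begin{lemma}\label{norms}
Let $Q\le y\le Y_2$, $0<c\le1$, $\beta\le1$ and $y^{1-\beta}\le c\log Q$. Write $V=V(\beta,y)$.
\begin{enumerate}
\item[(i)] We have $V\ll(y/Q)^c$.
\item[(ii)] Let $Q\le z\le y$, and let $r$ run over the squarefree integers composed of primes in $(Q,y]$ with $|\log h(r)-\log(1+1/Q)|\le2/z$. Then
\begin{equation*}
\sum_r r^{-\beta}\ll (Q/z)\,V\,(\log Q)^3 .
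\end{equation*}
\item[(iii)] If $\max(Q,y/2)\le y'\le y$, then $\|R_{y'}-R_y\|_\beta\ll D\,(Q/y)\,V^2(\log Q)^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Mertens' theorem,
\begin{equation*}
\sum_{Q<p\le y}p^{-\beta}\le c\log Q\sum_{Q<p\le y}\frac1p\le c\log(y/Q)+O(1).
\end{equation*}

(ii) This is trivial if $z\le8Q$. Otherwise $\log h(r)\ge1/(2Q)$, so the least prime factor $p$ of $r$ is at most $2Q\,\omega(r)$. Given $r'=r/p$, the number $\log(1+1/p)$ lies in an interval of length $4/z$. This leaves $O(Q^2(\omega(r')+1)^2/z)$ choices for $p$, each with $p^{-\beta}\le(\log Q)/Q$. Finally,
\begin{equation*}
\sum_{r'}\frac{(\omega(r')+1)^2}{(r')^{\beta}}\ll\Big(1+\sum_{Q<p\le y}p^{-\beta}\Big)^2V\ll V(\log Q)^2 .
\end{equation*}

(iii) Let $m=ar$, with $a\in\mathcal A$, occur in \eqref{Gdiff}. Since $a<q<w^2$, the number $q$ is a prime and $r$ is squarefree. We have $h(r/q)<1+1/Q\le h(r)$, so $r$ is one of the integers in (ii) with $z=y$. Moreover
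\begin{equation*}
Z(s,Q)F_{m,q}(s)=(ar)^{-s}\prod_{Q<p\le q,\ p\nmid r}(1-p^{-s}),
\end{equation*}
and the norm of this is at most $(ar)^{-\beta}V$. Since $\sum_{a\in\mathcal A}a^{-\beta}\le D\log Q$, the claim follows from (ii).
\end{proof}

If $\theta>0$ let $u_0=\theta$, and if $\theta=0$ fix any $u_0\in(0,\varepsilon/4]$. Next fix $u_1>u_0$ and $v_1>0$ with $u_1e^{v_1}\le1/2$, and then any $\eta$ with
\begin{equation}\label{eta}
0<\eta<\min\left(\varepsilon u_0/2,\ u_1-u_0,\ (1-2u_1)v_1\right).
\end{equation}

\begin{lemma}\label{reduce}
There is a constant $c_0>0$ such that, uniformly for $|u-u_0|\le\eta$,
\begin{equation*}
E(t,x)=-\Delta(G_{Y_2},x)+O\left(xDQ^{-u-c_0}\right).
\end{equation*}
\end{lemma}

\begin{proof}
Call a quantity negligible if it is $O(xDQ^{-u-c})$ for some fixed $c>0$. Any quantity that is $O(xQ^{-u-\theta-c})$ is negligible. For $y=Q^v$ with $v\asymp1$ we have
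\begin{equation}\label{xbeta}
x^{\beta_y}=x\,Q^{-u/v+o(1)}.
\end{equation}
We split the sum in Lemma \ref{dec} (i) into three ranges.

\emph{The range $q\le Y_1$.} By \eqref{single} and \eqref{xbeta}, the terms with $q\le Q^{u_0/4}$ contribute $O(xQ^{-2})$. By \eqref{block} and \eqref{ST}, a block $y/2<q\le y=Q^v$ with $v\asymp1$ contributes at most
\begin{equation}\label{offscale}
x\,Q^{-u/v-\theta v+o(1)}=x\,Q^{-u-\theta-(1-v)(u/v-\theta)+o(1)}.
\end{equation}
For $v\le1-\varepsilon$, \eqref{eta} gives $u/v-\theta\ge\varepsilon u_0/2$. So this range is negligible.

\emph{The range $Y_1<q\le Y_2$.} Let $Y_1\le z\le y\le2Y_2$. Suppose $m\in\mathcal T(z)$ has $\omega(m)\le2\log y$ and $w$-smooth part $a<B$. By \eqref{head},
\begin{equation*}
|h(a)-h(m_0)|\ll\Lambda/w=o(B^{-2}).
\end{equation*}
Both fractions have denominators less than $B$, so they are equal and $m$ is special. Hence \eqref{omega} and Lemmas \ref{rec} and \ref{mass} give
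\begin{equation}\label{others}
\sum_{\substack{m\in\mathcal T(z)\\ m\ \mathrm{not\ special}}}m^{-\beta_y}
\le Q^{o(1)}\left(B^{-1}+w^{1/2-\theta}\,Y_1^{-1/2}\right)\le Q^{-\theta-3\varepsilon},
\end{equation}
since $w^{1/2-\theta}=Q^{1/2-\theta-4\varepsilon}$ and $\gamma\ge8\varepsilon$.

Now let $m\in\mathcal M_q$ with $q=p^\nu>Y_1$, and suppose $m/p$ is special. If $p\le w$, then $\nu\ge2$ and $p^{\nu-1}<B$, so that $q<B^2$, which is false. Hence $p>w$, and $m$ is special. For the $m$ that are not special we can therefore argue as in \eqref{ST}, with \eqref{others} in place of Lemma \ref{mass}. By \eqref{single} and \eqref{xbeta} they contribute $O(xQ^{-u-\theta-\varepsilon})$.

By \eqref{Gdiff}, the special $m$ contribute $\Delta(G_{Y_1},x)-\Delta(G_{Y_2},x)$. The first term is negligible, since \eqref{single} and \eqref{xbeta} bound it by $xDQ^{-u/(1-\varepsilon)+o(1)}$.

\emph{The range $q>Y_2$.} Suppose $\theta>0$. For $v\ge1+\varepsilon$ we have $\theta-u/v\ge\varepsilon\theta/4$, so \eqref{offscale} shows that the terms with $q\le Q^3$ are negligible. By \eqref{block} and \eqref{ST}, those with $q>Q^3$ contribute at most $xQ^{-3\theta+o(1)}$, which is negligible too.

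Suppose $\theta=0$. The sum over $q>Y_2$ is the error term of the set $\{n:h(n_{Y_2})<t\le h(n)\}$. Let $y=Y_2$ and $z=Q^{1+\varepsilon/2}$. By \eqref{markov}, for every $X\ge1$ this set has at most
\begin{equation*}
O\left(XQ^{-\varepsilon/2}\right)+X\sum_{\substack{m\mid M_y\\ 0<\delta(m)\le1/z}}\frac1m
\end{equation*}
elements up to $X$. The last sum is at most $Q^{-\varepsilon/2+o(1)}$. This follows from \eqref{others} for the $m$ that are not special, and from Lemma \ref{norms} (i), (ii) with $\beta=1$ and arbitrarily small $c$ for the special $m=ar$. So the density of the set is at most $Q^{-\varepsilon/2+o(1)}$, and its error term is at most $xQ^{-\varepsilon/2+o(1)}$ in absolute value. This is negligible because $u<\varepsilon/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Y=Qe^{v_1U}$. Then
\begin{equation*}
Y^{1-\alpha(u_1)}=(u_1\log Q)^{1+v_1/N}\le u_1e^{v_1}\log Q\le\tfrac12\log Q .
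\end{equation*}
Summing Lemma \ref{norms} (iii) over dyadic blocks, and using (i) with $c=1/2$, we find that
\begin{equation*}
\|R_Y\|_{\alpha(u_1)}\ll D(\log Q)^5 .
\end{equation*}
The set with series $G_Y$ contains $\{n:n_Y\in\mathcal A\}$, whose density is $D/Z(1,Y)$. Thus $R_Y(1)\gg D$. Lemma \ref{osc} now gives a $u$ with $|u-u_0|\le\eta$ and
\begin{equation}\label{main}
|\Delta(G_Y,x)|\gg xD\,H(u)\,e^{-\eta U}.
\end{equation}

To pass from $Y$ to $Y_2$, split $(Y,Y_2]$ into $O(\log Q)$ blocks $(y',y]$ with $y'\ge y/2$. For each block write $y=Qe^{vU}$, so that $v_1\le v\le\varepsilon N$, and take $\beta=\alpha(ue^{-v})$. Then $\beta\le1$ and
\begin{equation*}
y^{1-\beta}=(ue^{-v}\log Q)^{1+v/N}\le u\log Q .
\end{equation*}
Since $Z(\beta,y)$ decreases in $\beta$, Lemma \ref{Z} gives $Z(\beta,y)\le e^{(u+o(1))U}$. Lemma \ref{norms} (i) gives $V(\beta,y)\ll e^{uvU}$. By \eqref{rankin}, Lemma \ref{norms} (iii) and \eqref{power},
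\begin{equation*}
\begin{split}
|\Delta(G_{y'}-G_y,x)|&\le x^\beta Z(\beta,Q)\,\|R_{y'}-R_y\|_\beta\\
&\ll x^\beta\,Z(\beta,y)\,V(\beta,y)\,D\,e^{-vU}(\log Q)^4\\
&\le xD\,H(u)\,e^{(-(1-2u)v+o(1))U}.
\end{split}
\end{equation*}
By \eqref{eta} we have $(1-2u)v\ge(1-2u_1)v_1>\eta$. The sum over all blocks is therefore of smaller order than the right side of \eqref{main}. So is the error term in Lemma \ref{reduce}, by \eqref{LQ}. Hence
\begin{equation*}
|E(t,x)|\ge x\,Q^{-\theta-u-o(1)}=x\,L^{-(\theta+u)/\sqrt{2u}-o(1)} .
\end{equation*}
Since $x\to\infty$ with $Q$ and $\eta$ is arbitrarily small, $\lambda(t)\le(\theta+u_0)/\sqrt{2u_0}$. If $\theta>0$ this bound is $\sqrt{2\theta}$. If $\theta=0$ we let $u_0\to0$ and obtain $\lambda(t)=0$.
\end{proof}

\end{document}
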